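# A short proof of the Hinze–Kaltenbacher–Quyen convergence theorem for total variation regularized impedance tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinze, Kaltenbacher and Quyen proved that finite element minimizers of the Kohn–Vogelius functional with a total variation penalty converge, along subsequences, to a conductivity of least total variation that fits the data. Their proof analyses a Neumann problem and a Dirichlet problem in parallel. We observe that the discrete Dirichlet state is an orthogonal projection of the discrete Neumann state, so it needs no analysis of its own. The theorem then follows from Pythagoras' theorem, one energy estimate and compactness in $BV$, under a strictly weaker hypothesis. We also construct the required discrete conductivities directly, remove the logarithm from the explicit parameter rule, and recover the companion theorem for a fixed regularization parameter.

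## 1. Setting and the known theorem

### The inverse problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron. Let $\gamma:H^1(\Omega)\to H^{1/2}(\partial\Omega)$ be the trace and $E$ a bounded linear right inverse of $\gamma$. The norms of $H^{\pm1/2}(\partial\Omega)$ are written $\|\cdot\|_{\pm1/2}$. On
$$H=\Big\{v\in H^1(\Omega):\int_{\partial\Omega}\gamma v=0\Big\}$$
we use the norm $\|v\|=\|\nabla v\|_{L^2}$, which is equivalent to the $H^1$ norm.

Fix $f\in H^1(\Omega)^*$ and $0<\underline q\le\overline q$, and put
$$Q=\{q\in L^\infty(\Omega):\underline q\le q\le\overline q\},\qquad a_q(u,v)=\int_\Omega q\,\nabla u\cdot\nabla v,\qquad TV(q)=|Dq|(\Omega).$$

A *data pair* is a pair $(j,g)\in H^{-1/2}(\partial\Omega)\times\gamma H$ with $\langle j,1\rangle+(f,1)=0$. Fix one. For $q\in Q$, the states $N_qj\in H$ and $D_qg\in Eg+H^1_0(\Omega)$ are defined by
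$$a_q(N_qj,\varphi)=(f,\varphi)+\langle j,\gamma\varphi\rangle\quad(\varphi\in H),\qquad a_q(D_qg,\psi)=(f,\psi)\quad(\psi\in H_0^1(\Omega)).$$
The solution set of the inverse problem is
$$S=\{q\in Q\cap BV(\Omega):N_qj=D_qg\}=\{q\in Q\cap BV(\Omega):\gamma N_qj=g\}.$$
Put $m=\inf_S TV$. For $q\in S$, the function $\Phi=N_qj$ is the unique weak solution of $-\nabla\cdot(q\nabla\Phi)=f$ with boundary current $j$ and boundary voltage $g$.

### The method

Take shape-regular simplicial meshes of sizes $h_n\to0$. Let $X_n$ be the continuous piecewise affine functions on the $n$th mesh, and set
$$V_n=X_n\cap H,\qquad V_n^0=X_n\cap H_0^1(\Omega),\qquad Q_n=X_n\cap Q.$$
Dirichlet data are discretized using linear projections $\Pi_n$ of $H$ onto $V_n$ such that
$$\Pi_nH_0^1(\Omega)\subset V_n^0,\qquad \|\Pi_nv\|\le C\|v\|,\qquad \Pi_nv\to v\quad(v\in H).\tag{1}$$
For explicit parameter rules we also use
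$$\|v-\Pi_nv\|\le Ch_n^s\|v\|_{H^{1+s}}\qquad(0\le s\le1).\tag{2}$$
The Scott–Zhang interpolant [SZ], minus its boundary mean, has these properties. Subtracting a constant does not change gradients, and fractional $s$ follows by interpolation.

For $p\in Q$, the Galerkin states $N_p^nj\in V_n$ and $D_p^ng\in\Pi_nEg+V_n^0$ solve the two state equations with coefficient $p$ and test spaces $V_n$ and $V_n^0$, respectively.

Let $(j_n,g_n)$ be data pairs with $\|j_n-j\|_{-1/2}+\|g_n-g\|_{1/2}\le\delta_n$, where $0<\delta_n\to0$. Write
$$u_n(p)=N_p^nj_n,\qquad v_n(p)=D_p^ng_n,\qquad J_n(p)=a_p\big(u_n(p)-v_n(p),\,u_n(p)-v_n(p)\big).$$
Given $\rho_n>0$ and $0\le\epsilon_n\to0$, let $q_n$ be any minimizer over $Q_n$ of
$$J_n(p)+\rho_n\int_\Omega\sqrt{|\nabla p|^2+\epsilon_n}.$$
A minimizer exists because this function is continuous on the compact finite-dimensional set $Q_n$. Since $t\le\sqrt{t^2+\epsilon}\le t+\sqrt\epsilon$ for $t\ge0$,
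$$\frac{J_n(q_n)}{\rho_n}+TV(q_n)\le\frac{J_n(p)}{\rho_n}+TV(p)+|\Omega|\sqrt{\epsilon_n}\qquad(p\in Q_n).\tag{3}$$
Constants $C$ never depend on $n$ or on $p\in Q$.

### The known theorem

**Theorem A** ([HKQ, Theorem 4.9]). *Let $S\ne\emptyset$. For each $q\in S$, take $\hat q_n\in Q_n$ with*
$$\|\hat q_n-q\|_{L^1}=O(h_n|\log h_n|),\qquad TV(\hat q_n)\to TV(q),\tag{4}$$
*and put*
$$\hat\varrho_n(q)=\|N^n_{\hat q_n}j-N_qj\|_{H^1}+\|D^n_{\hat q_n}g-D_qg\|_{H^1}.$$
*Assume that $\rho_n\to0$, that $\delta_n=o(\sqrt{\rho_n})$, and that $\hat\varrho_n(q)=o(\sqrt{\rho_n})$ for each $q\in S$. Then there is $q^\dagger\in S$ with $TV(q^\dagger)=m$ such that, along a subsequence,*
$$q_n\to q^\dagger\ \text{in }L^1,\qquad TV(q_n)\to TV(q^\dagger),\qquad u_n(q_n),\ v_n(q_n)\to N_{q^\dagger}j=D_{q^\dagger}g\ \text{in }H^1.\tag{5}$$
*If $TV$ has only one minimizer on $S$, the whole sequence converges.*

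This statement makes the conventions of [HKQ] explicit. There, $h_n\to0$ and the Lipschitz boundary are understood. The condition on $\hat\varrho_n$ is imposed for "any solution", and the proof applies it to every solution, including $q^\dagger$.

We use the Euclidean norm in $TV$ and in the penalty. Our proofs are unchanged, apart from constants, if another norm is used in both. This covers the $\ell^1$ norm arising from the dual definition of $TV$ in [HKQ, §2.1].

## 2. Previous work and what is new

I know of no proof of Theorem A other than the original. It uses data stability and convergence for both discrete boundary value problems [HKQ, Lemmas 4.2 and 4.3]. It obtains (4) from a quoted quantitative smoothing lemma and a case analysis of truncated interpolants [HKQ, Lemmas 2.6 and 4.6].

Related results concern least-squares misfits. Gehre, Jin and Lu [GJL] treat a fixed regularization parameter. Rondi [R] and Felisi and Rondi [FR] let the noise, the mesh size and the regularization parameter vanish together, using $\Gamma$-convergence and quantitative continuity of the forward map. Di Donato and Rondi [DR] carry that approach over to scattering.

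We prove a stronger form of Theorem A. Call $q\in S$ **resolved** if there are $p_n\in Q_n$ with
$$\limsup_n TV(p_n)\le TV(q),\qquad \|\gamma N^n_{p_n}j-g\|_{1/2}=o(\sqrt{\rho_n}).\tag{6}$$

**Theorem 1.** *Let $S\neq\emptyset$, $\rho_n\to0$ and $\delta_n=o(\sqrt{\rho_n})$. Assume that*
$$\inf\{TV(q):q\in S\text{ is resolved}\}=m.\tag{7}$$
*Then every subsequence has a further subsequence satisfying (5) for some $q^\dagger\in S$ with $TV(q^\dagger)=m$. If $TV$ has only one minimizer on $S$, then (5) holds for the whole sequence.*

**Theorem 1 contains Theorem A.** For $q\in S$ we have $g=\gamma N_qj$, so
$$\|\gamma N^n_{\hat q_n}j-g\|_{1/2}\le C\hat\varrho_n(q).$$
Under the hypotheses of Theorem A, every solution is therefore resolved.

Condition (7) involves only the boundary values of the Neumann state, and one resolved minimizer suffices. Section 6 shows that it is strictly weaker than the original hypothesis.

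The proof is simpler in three ways.

1. Theorem 1 needs no stability or error estimate for the Dirichlet problem. An orthogonality relation replaces them.
2. It needs no convergence lemma for the Kohn–Vogelius functionals. The existence of a solution of least total variation, proved separately in [HKQ, Lemmas 2.4 and 4.4], is a by-product.
3. The approximations (4) come from mollification and one pointwise Taylor estimate, with no case analysis.

The individual tools are classical. The comparison and compactness argument is the usual one for Tikhonov regularization [EKN, NS]. Lemma 1 uses the minimal energy property of discrete harmonic functions, familiar from domain decomposition [TW]. Lemma 2 is a form of Strang's lemma [C]. Mollifying and then interpolating is used in [BNS, R, FR, DR].

We use no lemma of [HKQ]. Besides standard Sobolev theory, we need two textbook facts.

* **Compactness** [AFP, Proposition 3.6 and Theorem 3.23]. A bounded sequence in $BV(\Omega)$ has an $L^1$-convergent subsequence, and $TV$ is lower semicontinuous in $L^1$.
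* **Extension** [AFP, Definition 3.20 and Proposition 3.21]. Every $q\in BV(\Omega)$ has an extension $\tilde q\in BV(\mathbb R^d)$ with $|D\tilde q|(\partial\Omega)=0$. This is used only in Lemma 3, together with elementary properties of truncation and mollification stated there.

## 3. Proof of Theorem 1

**Lemma 1.** *For all $p\in Q$,*
$$J_n(p)^{1/2}\le C\big(\|\gamma N_p^nj-g\|_{1/2}+\delta_n\big).$$

*Proof.* Write $u=u_n(p)$ and $v=v_n(p)$. Both satisfy $a_p(\cdot,\psi)=(f,\psi)$ for $\psi\in V_n^0$, so $u-v$ is $a_p$-orthogonal to $V_n^0$. In other words, $v$ is the orthogonal projection of $u$ onto $\Pi_nEg_n+V_n^0$.

Put $z=\Pi_nE(\gamma u-g_n)$. By (1),
$$(u-v)-z=\Pi_n(u-E\gamma u)-(v-\Pi_nEg_n)\in V_n^0.$$
Pythagoras' theorem gives
$$J_n(p)\le a_p(z,z)\le C\|\gamma u-g_n\|_{1/2}^2.$$
Finally, $e=u-N_p^nj$ satisfies $a_p(e,e)=\langle j_n-j,\gamma e\rangle$, so $\|e\|\le C\delta_n$. The triangle inequality finishes the proof. ∎

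**Lemma 2.** *Let $p,q\in Q$ and $u=N_qj$. Then*
$$\|u_n(p)-u\|\le C\big(\|j_n-j\|_{-1/2}+\|(p-q)\nabla u\|_{L^2}+\|u-\Pi_nu\|\big).\tag{8}$$
*In particular, if $p_n\in Q$ and $p_n\to q$ in $L^1$, then $u_n(p_n)\to N_qj$ in $H$.*

*Proof.* Test the discrete and continuous Neumann equations with $e=u_n(p)-\Pi_nu\in V_n$:
$$\underline q\|e\|^2\le a_p(e,e)=\langle j_n-j,\gamma e\rangle+\int_\Omega(q-p)\nabla u\cdot\nabla e+a_p(u-\Pi_nu,e).$$
The Cauchy–Schwarz and triangle inequalities give (8). For the last assertion, $p_n-q$ is uniformly bounded and tends to zero in measure. Hence $\|(p_n-q)\nabla u\|_{L^2}\to0$ by dominated convergence. ∎

**Proof of Theorem 1.** Let $q$ be resolved, with $p_n$ as in (6). Lemma 1 gives $J_n(p_n)=o(\rho_n)$. Put $p=p_n$ in (3), let $n\to\infty$, and take the infimum over resolved $q$. This gives
$$\limsup_n\Big(\frac{J_n(q_n)}{\rho_n}+TV(q_n)\Big)\le m.\tag{9}$$
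By compactness, every subsequence has a further subsequence along which $q_n\to q^\dagger$ in $L^1$, with $q^\dagger\in Q\cap BV(\Omega)$. We argue along it.

By Lemma 2, $u_n(q_n)\to\Phi:=N_{q^\dagger}j$. By (9),
$$\underline q\,\|u_n(q_n)-v_n(q_n)\|^2\le J_n(q_n)=O(\rho_n)\to0,$$
so $v_n(q_n)\to\Phi$ as well. Taking traces and using (1),
$$\gamma\Phi=\lim_n\gamma v_n(q_n)=\lim_n\gamma\Pi_nEg_n=g.$$
Thus $q^\dagger\in S$. Lower semicontinuity and (9) now give
$$m\le TV(q^\dagger)\le\liminf_n TV(q_n)\le\limsup_n TV(q_n)\le m.$$
This proves (5) and $TV(q^\dagger)=m$. If the minimizer is unique, all these subsequences have the same limits, so the whole sequence converges. ∎

Theorems 1 and A are now proved. The next section shows that the approximations (4) exist and that (7) can be met.

## 4. Discrete conductivities and parameter choice

**Lemma 3.** *Let $q\in Q\cap BV(\Omega)$, and let $0<\alpha_n\to0$ with $h_n/\alpha_n\to0$. Then there are $p_n\in Q_n$ with*
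$$\|p_n-q\|_{L^1}=O(\alpha_n),\qquad TV(p_n)\to TV(q).$$
*The choice $\alpha_n=h_n|\log h_n|$ gives (4).*

*Proof.* Extend $q$ as in Section 2 and truncate the extension at the levels $\underline q$ and $\overline q$. Truncation does not increase the variation measure, by the coarea formula [AFP, Theorem 3.40]. We obtain an extension $\tilde q:\mathbb R^d\to[\underline q,\overline q]$ for which $\mu=|D\tilde q|$ is finite and $\mu(\overline\Omega)=TV(q)$. Constants in this proof may depend on $\mu(\mathbb R^d)$.

Drop the index $n$. We may assume $h\le\alpha$. Let $\eta_\alpha$ be a standard nonnegative mollifier supported in the ball $B_\alpha$. Put $w=\eta_\alpha*\tilde q$, and let $p$ be the nodal interpolant of $w$. Both operations preserve the bounds, so $p\in Q_n$. The basic mollifier estimates [AFP, Lemma 3.24 and Theorem 2.2] are
$$\|w-q\|_{L^1(\Omega)}\le C\alpha,\qquad TV(w)\le\mu(\Omega+B_\alpha).\tag{10}$$

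Let $x$ lie in the interior of a simplex $T$. Taylor's formula and shape regularity give the first inequality below. The second follows from $D^2w=\nabla\eta_\alpha*D\tilde q$ and $\operatorname{diam}T\le\alpha$:
$$|p-w|(x)+h|\nabla(p-w)|(x)\le Ch^2\max_T|D^2w|\le Ch^2\alpha^{-d-1}\mu(x+B_{2\alpha}).$$
By Fubini's theorem, $\int_{\mathbb R^d}\mu(x+B_{2\alpha})\,dx=|B_{2\alpha}|\,\mu(\mathbb R^d)$. Integrating over $\Omega$ therefore gives
$$\|p-w\|_{L^1}+h\,TV(p-w)\le Ch^2/\alpha.$$
Together with (10), this yields $\|p-q\|_{L^1}\le C\alpha$ and
$$TV(p)\le\mu(\Omega+B_\alpha)+Ch/\alpha\longrightarrow\mu(\overline\Omega)=TV(q).$$
Lower semicontinuity gives the matching lower bound. ∎

**Corollary 2.** *Let $S\ne\emptyset$.*

*(a) For any $h_n,\delta_n\to0$, there are $\rho_n$ satisfying the hypotheses of Theorem 1.*

*(b) Suppose some $q\in S$ with $TV(q)=m$ has $N_qj\in H^{1+s}(\Omega)$, where $0<s\le1$ and $s<d/2$. Then those hypotheses hold whenever*
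$$\rho_n\to0,\qquad \delta_n+h_n^{s/d}=o(\sqrt{\rho_n}).$$

*Proof.* For $q\in S$ and $\Phi=N_qj$, estimate (8) with exact data gives
$$\|\gamma N_p^nj-g\|_{1/2}\le C\big(\|(p-q)\nabla\Phi\|_{L^2}+\|\Phi-\Pi_n\Phi\|\big).\tag{11}$$

(a) Choose $q^k\in S$ with $TV(q^k)\to m$. Approximate $q^k$ by $p_n^k$ using Lemma 3 with $\alpha_n=\sqrt{h_n}$. By (11), the errors $e_n^k=\|\gamma N^n_{p_n^k}j-g\|_{1/2}$ tend to zero for each $k$. Hence
$$\rho_n:=\delta_n+\sum_{k\ge1}2^{-k}\min(1,e_n^k)\to0.$$
We have $\delta_n\le\rho_n$, and $e_n^k\le2^k\rho_n$ for large $n$. So $\delta_n=o(\sqrt{\rho_n})$ and every $q^k$ is resolved.

(b) Put $\beta_n=\rho_n^{d/(2s)}$, so that $h_n=o(\beta_n)$. Apply Lemma 3 with $\alpha_n=\sqrt{h_n\beta_n}$. Hölder's inequality, the embedding $H^s\subset L^{2d/(d-2s)}$ and the bound $|p_n-q|\le\overline q$ give
$$\|(p_n-q)\nabla\Phi\|_{L^2}\le\|p_n-q\|_{L^{d/s}}\|\nabla\Phi\|_{L^{2d/(d-2s)}}\le C\alpha_n^{s/d}=o(\sqrt{\rho_n}).$$
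By (2), $\|\Phi-\Pi_n\Phi\|\le Ch_n^s=o(\sqrt{\rho_n})$. Thus $q$ is resolved, by (11). ∎

For an $H^2$ potential, the mesh condition in (b) is $h_n^r=o(\sqrt{\rho_n})$, with any $0<r<1/2$ if $d=2$ and with $r=1/3$ if $d=3$. The rule in [HKQ, Remark 4.10] has $(h_n|\log h_n|)^r$ in place of $h_n^r$.

## 5. A fixed regularization parameter

The other convergence theorem of [HKQ] follows from the same tools. Here $(j,g)$ is any data pair, and $S$ may be empty. Put
$$J(q)=a_q(N_qj-D_qg,\,N_qj-D_qg).$$

**Theorem 3** ([HKQ, Theorem 4.1]). *Let $\rho_n=\rho>0$ for all $n$. Then, along a subsequence, $q_n\to q^*$ in $L^1$ and $TV(q_n)\to TV(q^*)$, where $q^*$ minimizes $J+\rho\,TV$ over $Q\cap BV(\Omega)$.*

*Proof.* We first show that
$$p_n\in Q,\quad p_n\to q\text{ in }L^1\quad\Longrightarrow\quad J_n(p_n)\to J(q).\tag{12}$$
Let $v=D_qg$ and $z_n=\Pi_n(v-Eg)+\Pi_nEg_n$. By (1), $z_n\to v$ and $e_n=v_n(p_n)-z_n\in V_n^0$. Testing both Dirichlet equations with $e_n$ gives
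$$\underline q\|e_n\|^2\le a_{p_n}(e_n,e_n)=\int_\Omega(q\nabla v-p_n\nabla z_n)\cdot\nabla e_n.$$
Since $p_n\nabla z_n\to q\nabla v$ in $L^2$, we get $v_n(p_n)\to v$. With Lemma 2, this shows that $w_n=u_n(p_n)-v_n(p_n)$ tends to $w=N_qj-D_qg$ in $H$. Then $p_n\nabla w_n\to q\nabla w$ in $L^2$, and (12) follows.

Now (3), Lemma 3 and (12) give, for every $q\in Q\cap BV(\Omega)$,
$$\limsup_n\big(J_n(q_n)+\rho\,TV(q_n)\big)\le J(q)+\rho\,TV(q).$$
By compactness, a subsequence converges in $L^1$ to some $q^*\in Q\cap BV(\Omega)$. Along it, (12) yields
$$J(q^*)+\rho\limsup_nTV(q_n)\le J(q)+\rho\,TV(q).$$
Since $TV(q^*)\le\liminf_nTV(q_n)$, the limit $q^*$ is a minimizer. Taking $q=q^*$ gives $TV(q_n)\to TV(q^*)$. ∎

## 6. Two remarks

**The hypothesis of Theorem 1 is strictly weaker.** Take nested meshes with $\dim V_{k+1}^0>\dim V_k$. Choose unit vectors $\psi_k\in V^0_{k+1}$ orthogonal to $V_k$ in $H$. They form an orthonormal sequence. For $(c_k)\in\ell^2$, set
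$$\Phi=\sum_kc_k\psi_k,\qquad q\equiv\overline q,\qquad f=a_q(\Phi,\cdot),\qquad j=0,\qquad g=0.$$
Then $q\in S$ and $TV(q)=0=m$. The Galerkin state $N_q^nj=\sum_{k<n}c_k\psi_k$ has zero trace, so $q$ is resolved for every choice of $\rho_n$. However, for any choice of $\hat q_n$,
$$\hat\varrho_n(q)\ge\operatorname{dist}_H(\Phi,V_n)=\Big(\sum_{k\ge n}c_k^2\Big)^{1/2},$$
and the right side can tend to zero arbitrarily slowly.

**Why Lemma 3 truncates first.** The proof of [HKQ, Lemma 4.6] smooths first and truncates afterwards. It then argues that truncating nodal values cannot increase the gradient of the interpolant on a simplex. This can fail on obtuse triangles. On the triangle with vertices $(-1,0)$, $(1,0)$, $(0,\tfrac12)$, the function $x_1$ has gradient $(1,0)$. The interpolant of $\min(x_1,0)$ is $\tfrac12(x_1-1)+x_2$, whose gradient $(\tfrac12,1)$ is longer. Truncating before mollifying removes this step and proves (4) on all shape-regular meshes.
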